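\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{THEOREM}{Theorem}[section]
\newtheorem{LEMMA}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\ho}{h_{[0]}}
\newcommand{\Nf}{{\mathrm N_{\mathrm f}}}
\newcommand{\Ns}{{\mathrm N_{\mathrm s}}}
\newcommand{\R}{\mathbf R}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\qed}{\hfill$\square$}
\begin{document}

\begin{center}
{\large\bf Accuracy and convergence of equation-free projection\\
to a slow manifold when the order is large}\\[1ex]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
In [{\it ESAIM: M2AN} {\bf 43} (2009) 757--784], Zagaris, Gear, Kaper, and
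Kevrekidis proved that, for each fixed $m$, setting the $(m+1)$-st time
derivative of the fast variables to zero locates the slow manifold of a
fast--slow system with error $\cO(\eps^{m+1})$. We obtain estimates that are
uniform in $m$. For analytic systems, the root persists while $m\eps$ stays
below a threshold $\delta_*$, and its error becomes exponentially small in
$1/\eps$. The threshold and the exponent are computed from the reduced
solution in complex time, and neither can be improved in general. In
particular, the approximations may diverge as $m\to\infty$ with $\eps$ fixed.
For arbitrary smooth systems we prove a factorial error bound, which also
holds for forward differences and gives the optimal type of decay in every
Gevrey class. Finally, we give an explicit iteration for the forward
difference condition. It uses only a time-stepper, is stable for every
Hurwitz spectrum and every step on the fast time scale, and converges at a
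rate independent of $m$.
\end{abstract}

\section{Introduction}

When a dissipative system has widely separated time scales, its trajectories
collapse quickly onto a slow manifold, and a few observables then determine
the state. A reduced simulation has to recover the other variables from these
observables, often with nothing but a time-stepper for the full system. This
article concerns the limit of accuracy of one standard way to do so.

\subsection{The zero-derivative principle at fixed order}

Consider the fast--slow system
\begin{equation}\label{sys}
x'=f(x,y,\eps),\qquad \eps y'=g(x,y,\eps),\qquad
z=(x,y)\in\R^\Ns\times\R^\Nf ,
\end{equation}
with flow $\phi=(\phi^x,\phi^y)$ and slow manifold $y=h(x)$. Building on ideas
of Kreiss \cite{Kr} and Lorenz \cite{Lo}, Gear, Kaper, Kevrekidis, and Zagaris
\cite{GKKZ} proposed to approximate $h(x_0)$ by a root $y=h_m(x_0)$ of
\begin{equation}\label{zdp}
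\frac{d^{m+1}y}{dt^{m+1}}(x_0,y)=0 ,
\end{equation}
or by a root $y=\hat h_m(x_0)$ of the forward difference condition
\begin{equation}\label{fd}
\sum_{n=0}^{m+1}(-1)^n\binom{m+1}{n}\phi^y(x_0,y;nH)=0,\qquad H=\tau\eps .
\end{equation}
The main theorem of Zagaris, Gear, Kaper, and Kevrekidis
\cite[Theorem~2.1]{ZGKK} says that, for each fixed $m$, the root $h_m$ exists
for small $\eps$ and $h_m-h=\cO(\eps^{m+1})$. They prove the same for
$\hat h_m$. Neither the constant nor the allowed range of $\eps$ is controlled
as $m$ grows. The theorem therefore does not say how large $m$ may be for a
given $\eps$, or what accuracy can then be reached. To our knowledge, the
later treatments of the principle \cite{BBDK,BK,ZVGKK} also keep $m$ fixed.

The functional iterations that compute these roots are analyzed in
\cite{ZGKK} as well. For $m\ge1$, the iteration for (\ref{zdp}) is stable only
if the fast eigenvalues lie in certain sectors. The iteration for (\ref{fd})
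can be unstable when they are complex, and the step that guarantees stability
for all imaginary parts grows like $\eps\log m$. The known remedies use steps
of Newton type \cite{VKR,ZGKK,ZVGKK}.

\subsection{Exponentially accurate slow manifolds}

Other constructions are known to reach exponential accuracy. Neishtadt
\cite{Ne} proved that analytic fast--slow systems have manifolds that are
invariant up to $\cO(e^{-c/\eps})$ for some $c>0$. Kristiansen and Wulff
\cite{KW} proved this for the iteration of Fraser, Roussel, and MacKay. The
expansion of $h$ is of Gevrey class \cite{DK}, and De Maesschalck \cite{DM}
bounded its Gevrey type for planar systems. Exponentially small errors are also
obtained by implicit methods with a healing time \cite{SMS,VSMRK} and by optimal
balance \cite{GMO}. These results do not apply to (\ref{zdp}) or (\ref{fd}).

The difficulty with (\ref{zdp}) is that its Jacobian behaves like
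$(D_yg)^{m+1}$, so its condition number can grow exponentially with $m$. We
avoid this by taking as the unknown the whole Taylor polynomial of the
trajectory. Condition (\ref{zdp}) then becomes a truncation of (\ref{sys}), in
the spirit of the tau method of Lanczos \cite{La}. Its linearization is
governed by a Toeplitz matrix with slowly varying coefficients, of the kind
introduced by Kac, Murdock, and Szeg\H{o} \cite{KMS}, which we invert by the
usual device of freezing coefficients.

\subsection{Statement of the main results}

First, for analytic systems, we define a number $\delta_*$ and a function $E$
from the reduced solution through $x_0$. We prove that $h_m(x_0)$ exists for all
$m\le\delta_1/\eps$ and satisfies
\[
|h_m(x_0)-h(x_0)|\le C\eps\exp\bigl(\kappa m-E(m\eps)/\eps\bigr),
\]
where $\delta_1<\delta_*$ and $\kappa>0$ are arbitrary, $\eps$ is small, and $C$
does not depend on $m$ or $\eps$; see Theorem~\ref{t-main}. For fixed $m$ this is
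the estimate of \cite{ZGKK}, and for $m$ of order $1/\eps$ it is exponentially
small. A companion estimate for the invariance defect needs only that $D_yg$ be
invertible. It gives an explicit exponent in Neishtadt's theorem.

Second, we show that the threshold and both exponents are attained, and that
$h_m$ can diverge as $m\to\infty$ for every $\eps>0$. We also show that the
exponent of the defect is exact throughout a general class of systems with one
fast variable. See Theorem~\ref{t-sharp}.

Third, we remove the assumption of analyticity. Theorem~\ref{t-smooth} bounds the
errors of both $h_m$ and $\hat h_m$ by $(m+1)!\,(C\Lambda_m\eps)^{m+1}$, where
$\Lambda_m$ measures the derivatives of the system up to order $m+2$.

Finally, we give an iteration that converges to $\hat h_m(x_0)$ for every Hurwitz
spectrum and every fixed $\tau>0$, at a rate independent of $m$; see
Theorem~\ref{t-iter}.

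We use the following setting throughout. The functions $f,g$ are smooth. The
critical manifold $g(z,0)=0$ is the graph of $\ho$ over a neighborhood of a
compact set $K$, the matrix $D_yg$ is invertible on it, and $x_0$ is an interior
point of $K$. A root of (\ref{zdp}) or (\ref{fd}) is \emph{nondegenerate} if the
Jacobian with respect to $y$ is invertible there. We say that $h_m(x_0)$, or
$\hat h_m(x_0)$, \emph{exists} at a given $\eps$ if the root issuing from
$\ho(x_0)$ at $\eps=0$ can be continued to that value through nondegenerate roots.

By the \emph{attracting case} we mean that $D_yg$ is Hurwitz on the critical
manifold over $K$. Fenichel's theorem \cite{Fe} then provides a $C^1$ function $h$
on $K$ with
\begin{equation}\label{inv}
g(x,h,\eps)=\eps\,Dh\,f(x,h,\eps),\qquad h=\ho+\cO(\eps),\qquad Dh=\cO(1).
\end{equation}
It need not be unique, and our upper bounds hold for every choice satisfying
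(\ref{inv}). Along any curve $z(t)$ near its graph, the deviation $u=y-h(x)$
satisfies
\begin{equation}\label{dev}
\eps u'=M(t)u+d(t),\qquad d=(\eps y'-g)-\eps\,Dh(x)\,(x'-f),
\end{equation}
where $M=\int_0^1(D_yg-\eps Dh(x)D_yf)(x,h(x)+\sigma u,\eps)\,d\sigma$. This follows
by subtracting (\ref{inv}).

\section{Existence and accuracy of $h_m(x_0)$ at high order}\label{s-main}

In this section $f$ and $g$ are real analytic. Let
$\bar z(t)=(\bar x(t),\bar y(t))$ be the reduced solution,
\[
\bar x'=f(\bar z,0),\qquad g(\bar z,0)=0,\qquad \bar z(0)=(x_0,\ho(x_0)).
\]
Fix a finite $R>0$ such that $\bar z$ is holomorphic for $|t|<R$, the functions
$f,g$ are holomorphic near $\{(\bar z(t),0):|t|<R\}$, and
$A(t)=D_yg(\bar z(t),0)$ is invertible for $|t|<R$. Every small $R$ has these
properties.

We write $u_k$ or $[u]_k$ for the coefficient of $t^k$ in a series $u$, and $P_m$
for the operator that deletes the terms with $k>m$. On the Hilbert space of
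square-summable series $\sum_{k\le0}u_kt^k$, $u_k\in\mathbf C^\Nf$, consider the
Toeplitz operator $\cT(r,\sigma)u=P_0[(A(rt)-\sigma/t)u]$, and put
\[
\mu(r)=\inf\{\sigma\ge0:\ \cT(r,\sigma)\text{ is not invertible}\},\qquad 0\le r<R.
\]
This is the effective fast rate on the circle $|t|=r$. The next lemma shows how
to estimate or compute it. All lemmas of this section are proved in
Appendix~\ref{a-an}.

\begin{LEMMA}\label{l-mu}
The function $\mu$ is lower semicontinuous, and
\[
\min_{|t|=r}\|A(t)^{-1}\|^{-1}\le\mu(r)\le\max_{|t|=r}\|A(t)\|.
\]
It is continuous at $0$, where it equals the least modulus of an eigenvalue of
$A(0)$. If $\Nf=1$ and $r>0$, then $r\mu(r)$ is the least positive real value of
$tA(t)$ on $|t|=r$.
\end{LEMMA}

Put $\nu(r)=\sup_{r\le\rho<R}\rho\mu(\rho)$ and $\delta_*=\nu(0)$, and define
\begin{equation}\label{IJ}
I(\delta)=\int_0^R\min\{\delta,r\mu(r)\}\frac{dr}r,\qquad
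J(\delta,s)=\int_s^R\min\{\delta,\nu(r)\}\frac{dr}r .
\end{equation}
In the attracting case, let $T\le R$ be maximal such that $\bar x(-s)$ is interior
to $K$ for $0\le s<T$. Let $-\alpha(s)$ be the largest real part of an eigenvalue
of $A(-s)$, and define
\begin{equation}\label{E}
S(s)=\int_0^{\min\{s,T\}}\alpha(r)\,dr,\qquad
E(\delta)=\inf_{0<s\le R}\{S(s)+J(\delta,s)\}.
\end{equation}
Finally, let $\cD_m=g-\eps\,Dh_m\,f$, evaluated at $(x_0,h_m(x_0),\eps)$, be the
defect of $h_m$ in the invariance equation.

\begin{THEOREM}\label{t-main}
Let $0<\delta_1<\delta_*$ and $\kappa>0$. There are $C,\eps_0>0$ such that the
following hold for all $0<\eps\le\eps_0$ and all integers $0\le m\le\delta_1/\eps$.
\begin{enumerate}
\item[(i)] The root $h_m(x_0)$ exists.
\item[(ii)] $|\cD_m|\le C\eps\exp\bigl(\kappa m-I(m\eps)/\eps\bigr)$.
\item[(iii)] In the attracting case,
$|h_m(x_0)-h(x_0)|\le C\eps\exp\bigl(\kappa m-E(m\eps)/\eps\bigr)$.
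\end{enumerate}
\end{THEOREM}

Since $\mu$ and $\alpha$ are continuous at $0$, the definitions give, as
$\delta\to0$,
\begin{equation}\label{small}
I(\delta)=\delta\log\frac{eR\mu(0)}\delta+o(\delta),\qquad
E(\delta)=\delta\log\frac{eR\alpha(0)}\delta+o(\delta).
\end{equation}
Thus both bounds are $\cO(\eps^{m+1})$ for fixed $m$. At the other end of the
range, $I(\delta)\to\int_0^R\mu$ as $\delta\to\delta_*$. A suitable $m$ therefore
makes the defect $\cO(e^{-c/\eps})$ for any $c<\int_0^R\mu$. Also,
\begin{equation}\label{EI}
E(\delta)\ge\min\{I(\delta),S(T)\}\qquad\text{if }\alpha\ge\mu\text{ on }[0,T).
\end{equation}
The hypothesis in (\ref{EI}) always holds when $\Nf=1$, as one sees by taking
$t=-r$ in Lemma~\ref{l-mu}.

We prove (i) in Section~\ref{ss-ex}. In Section~\ref{ss-res} we estimate the
residual of the truncated problem, and we deduce (ii) and (iii) in
Sections~\ref{ss-def} and~\ref{ss-dist}. Constants $C$ may depend on $\kappa$ and
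$\delta_1$, but not on $m$, $\eps$, or the radius $r$. It suffices to treat small
$\kappa$ and to obtain $\cO(\kappa)$ in place of $\kappa$, with an implied constant
independent of $\kappa$. We put $\theta=e^{-\kappa}$.

\subsection{The truncated problem and the proof of (i)}\label{ss-ex}

We begin by replacing $\mu$ with a continuous minorant.

\begin{LEMMA}\label{l-minor}
There are $R_1\in[\theta R,R)$ and a continuous function $\mu_1$ on $[0,R_1]$, with
$0<\mu_1<\mu$, having the following property. Extend $\mu_1$ by zero, and define
$\nu_1,I_1,J_1$ with $\mu_1$ in place of $\mu$. Then $\nu_1(0)>\delta_1$ and
\[
I_1(\delta)\ge I(\delta)-\kappa\delta,\quad
J_1(\delta,s)\ge J(\delta,s)-\kappa\delta
\qquad(0\le\delta\le\delta_1,\ 0<s\le R).
\]
\end{LEMMA}

Call $r\in(0,R_1]$ \emph{admissible for $m$} if $(m+1)\eps\le r\mu_1(r)$. Let $r_1$
maximize $r\mu_1(r)$. For small $\eps$, it is admissible for every
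$m\le\delta_1/\eps$. The smallest and largest admissible radii, $a_m$ and $b_m$,
satisfy
\[
a_0\le\dots\le a_m\le r_1\le b_m\le\dots\le b_0=R_1,\qquad
C^{-1}\le\frac{a_m}{(m+1)\eps}\le C .
\]

Let $\|u\|_r^2=\sum_k|u_k|^2r^{2k}$, the mean square of $u$ on $|t|=r$. Let $\cP_m$
be the space of vector polynomials of degree at most $m$, and let $\int u$ be the
primitive of $u$ that vanishes at $0$. In this norm, $P_m$ has norm one, $\int$ has
norm at most $r$, and multiplication by a holomorphic matrix has norm at most its
maximum on $|t|=r$. For $u\in\cP_m$,
\begin{equation}\label{poly}
\|u'\|_r\le(m/r)\|u\|_r,\qquad \max_{|t|\le r}|u(t)|\le\sqrt{m+1}\,\|u\|_r .
\end{equation}
For a matrix function $W(t)$ with block rows $W^f,W^g$, and for $v=(\xi,\eta)$, put
\[
\cJ_Wv=\Bigl(\xi-\int W^fv,\ \ W^gv-\eps\eta'\Bigr).
\]
Let $\bar W(t)=D_z(f,g)(\bar z(t),0)$. The key estimate is the following.

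\begin{LEMMA}\label{l-stab}
There are $C,\beta>0$ with the following property for small $\eps$. If $r$ is
admissible for $m$, and $W$ is holomorphic with $\|W-\bar W\|\le\beta$ on
$|t|\le r$, then
\[
C^{-1}\|v\|_r\le\|P_m\cJ_Wv\|_r\le\|\cJ_Wv\|_r\le C\|v\|_r\qquad(v\in\cP_m).
\]
\end{LEMMA}

For $z=\bar z+w$ with $w\in\cP_m$, define the residual
\[
\cG(w)=\Bigl(x-x_0-\int f(z,\eps),\ \ g(z,\eps)-\eps y'\Bigr),
\]
and consider the equation
\begin{equation}\label{trunc}
P_m\cG(w)=c_m,\qquad c_m=\bigl(0,\,-\eps(m+1)\bar y_{m+1}t^m\bigr).
\end{equation}
Written out, it says that $x(0)=x_0$, that
\[
(k+1)x_{k+1}=[f(z,\eps)]_k,\qquad \eps(k+1)y_{k+1}=[g(z,\eps)]_k\qquad(k<m),
\]
and that $[g(z,\eps)]_m=0$. The first conditions mean that $z$ agrees modulo
$t^{m+1}$ with the solution of (\ref{sys}) through $z(0)$. The last one then means
that $y(0)$ is a root of (\ref{zdp}).

Let $r$ be admissible. We have $\|\cG(0)\|_r\le C\eps$, and Cauchy's estimate for
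$\bar y'$ gives
\begin{equation}\label{cm}
\|c_m\|_r\le C\eps\,(r/R_1)^m .
\end{equation}
On a ball $\|w\|_r\le C_1\eps$ we have $|w(t)|=\cO(\sqrt\eps)$ for $|t|\le r$, by
(\ref{poly}). Hence $D\cG(w)=\cJ_W$ with $W=\bar W+\cO(\sqrt\eps)$. By
Lemma~\ref{l-stab}, the map
\[
w\mapsto w-(P_m\cJ_{\bar W})^{-1}\bigl(P_m\cG(w)-c_m\bigr)
\]
has Lipschitz constant $\cO(\sqrt\eps)$ on this ball. It moves the center by at
most $C_1\eps/2$ if $C_1$ is large. So, for small $\eps$, (\ref{trunc}) has a unique
solution $w^m$ in the ball. It is real by uniqueness. It does not depend on the
admissible $r$, since the norms increase with $r$. We write $z^m=\bar z+w^m$.

The root so obtained is nondegenerate. Otherwise the variational equation of
(\ref{sys}) would have a solution $v=(\xi,\eta)$ with $\xi_0=0$, $\eta_0\ne0$, and
$\eta_{m+1}=0$. Then $P_mv\neq0$ would lie in the kernel of $P_mD\cG(w^m)$, contrary
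to Lemma~\ref{l-stab}. Finally, $r$ remains admissible as $\eps$ decreases, and
$w^m$ varies continuously and tends to zero. Thus $z^m(0)=(x_0,h_m(x_0))$, and (i)
is proved.

\subsection{Decay of the residual}\label{ss-res}

Let $e_m=(e_m^x,e_m^y)=\cG(w^m)$ and $B_m=b_1\cdots b_m$, with $B_0=1$. By
(\ref{trunc}), $e_m^x$ is divisible by $t^{m+1}$ and $e_m^y$ by $t^m$. We claim that
\begin{equation}\label{res}
\|e_m\|_r\le C\eps e^{\kappa m}\frac{r^m}{B_m}\quad(r\le b_m),\qquad
\|w^m-w^{m-1}\|_{b_m}\le C\eps e^{\kappa m}\frac{b_m^m}{B_m},
\end{equation}
the latter for $m\ge1$.

For $k\le m$, the radius $b_m$ is admissible for both $k$ and $m$. Averaging the
Jacobian between $z^k$ and $z^m$, we obtain $e_m-e_k=\cJ_W(w^m-w^k)$ with
$W=\bar W+\cO(\sqrt\eps)$ on $|t|\le b_m$. Since $P_me_m=c_m$, Lemma~\ref{l-stab}
gives
\begin{equation}\label{quasi}
\|w^m-w^k\|_{b_m}+\|e_m\|_{b_m}\le C\bigl(\|c_m\|_{b_m}+\|e_k\|_{b_m}\bigr).
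\end{equation}
Define $N_k$ by $\|e_k\|_{b_k}=\eps N_kb_k^k$. Divisibility by $t^k$ implies
$\|e_k\|_r\le\eps N_kr^k$ for $r\le b_k$. Hence (\ref{cm}) and (\ref{quasi}) yield
\[
N_m\le C_2\bigl(R_1^{-m}+N_kb_m^{k-m}\bigr),
\]
with $C_2\ge1$ independent of $k$ and $m$. The same constant is lost however large
$m-k$ is, so we proceed in long steps. Fix an integer $\ell$ with
$2C_2\le e^{\kappa\ell}$, and put $\tilde N_m=N_mB_mb_m^\ell$. Since $B_m\le R_1^m$
and $B_m\le B_{m-\ell}b_{m-\ell}^\ell$, the choice $k=m-\ell$ gives
\[
\tilde N_m\le C_2\bigl(R_1^\ell+\tilde N_{m-\ell}\bigr).
\]
For $m<\ell$ we have $\tilde N_m\le C$, because $\|e_m\|_{b_m}\le C\eps$ and
$b_m\ge r_1$. Therefore $\tilde N_m\le Ce^{\kappa m}$, which is the first bound in
(\ref{res}). The second follows from (\ref{quasi}) with $k=m-1$.

\subsection{The invariance defect: proof of (ii)}\label{ss-def}

Let $\zeta(t)$ be the solution of (\ref{sys}) through $z^m(0)$. Let $v=(\xi,\eta)$
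solve the variational equation along $\zeta$ with $v(0)=(0,\cD_m)$. Then
$\eps\zeta'-v$ solves the same equation, and its initial value
$(\eps f,\eps Dh_mf)$ is tangent to the graph of $h_m$. Differentiating (\ref{zdp})
along that graph shows that the $y$-component of $\eps\zeta'-v$ has no term in
$t^{m+1}$. Thus $\eta_{m+1}=[g(\zeta,\eps)]_{m+1}$. Moreover,
\[
\zeta=z^m-\bigl([e_m^x]_{m+1},\,\bar y_{m+1}\bigr)t^{m+1}+\cO(t^{m+2}).
\]
It follows that
\begin{equation}\label{top}
\eta_{m+1}=[e_m^y]_{m+1}+\eps(m+2)\bar y_{m+2}
-D_zg(z^m(0),\eps)\bigl([e_m^x]_{m+1},\,\bar y_{m+1}\bigr).
\end{equation}
By (\ref{res}) and Cauchy's estimate, $|\eta_{m+1}|\le Ce^{\kappa m}/B_m$.

We now descend from $\eta_{m+1}$ to $\eta_0=\cD_m$, using the small admissible radii.
Let $\cJ_W=D\cG(w^m)$. For $j\le m$ we have $P_j\cJ_Wv=0$, that is,
\[
P_j\cJ_WP_jv=\bigl(0,\,\eps(j+1)\eta_{j+1}t^j\bigr).
\]
Apply Lemma~\ref{l-stab} at order $j$ and radius $a_j$. Since $\eps(j+1)\le Ca_j$,
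we find
\[
|\eta_i|\le C_3\,a_j^{\,j+1-i}\,|\eta_{j+1}|\qquad(0\le i\le j\le m),
\]
with $C_3\ge1$. Fix $\ell$ with $C_3\le e^{\kappa\ell}$, and split $\{0,\dots,m\}$
into at most $m/\ell+1$ consecutive blocks $\{i,\dots,j\}$ of length at most $\ell$.
On each block, $a_j^{\,j+1-i}\le a_i\cdots a_j\,(a_j/a_i)^\ell$. The product of the
ratios $a_j/a_i$ over all blocks is at most $a_m/a_0\le C(m+1)$. As $a_0\le C\eps$,
we conclude that
\begin{equation}\label{prod}
|\cD_m|\le C\eps e^{3\kappa m}\prod_{j=1}^m\frac{a_j}{b_j}.
\end{equation}

Let $n(r)$ be the number of $j\in\{1,\dots,m\}$ for which $r$ is admissible. Then
$\sum_j\log(b_j/a_j)\ge\int_0^{R_1}n(r)\,dr/r$. The difference
$\min\{m,r\mu_1(r)/\eps\}-n(r)$ is at most $\min\{2,Cr/\eps\}$, and it vanishes for
$r\ge C(m+1)\eps$. So the product in (\ref{prod}) is at most
$C(m+1)^2e^{-I_1(m\eps)/\eps}$, and Lemma~\ref{l-minor} gives (ii).

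\paragraph{Remark.}
Once $\mu_1$ is fixed, the argument so far depends only on bounds for holomorphic
functions on compact sets and for the inverses of a compact family of operators
$\cT(r,\sigma)$. The same $\mu_1$ and the same constants therefore serve for all
nearby data $x_0,f,g$. In particular, $h_m$ is analytic on a neighborhood of $x_0$
independent of $m$ and $\eps$, and (ii) holds there. The argument also applies to
complex $f,g$, in which case the root is complex.

\subsection{The distance to the slow manifold: proof of (iii)}\label{ss-dist}

We join the curves $z^0,\dots,z^m$ into an approximate backward orbit. Put
$s_k=\theta b_k$ for $k\le m$, and $s_*=\theta^2T\le s_0$. For $0\le s\le s_*$, let
$z(-s)=z^k(-s)$, where $k\le m$ is the largest index with $s\le s_k$. On
$|t|\le s_k$, a holomorphic function and its derivative are bounded by $C$ times the
norm $\|\cdot\|_{b_k}$. Hence $z=\bar z+\cO(\eps)$, and $x(t)$ stays in $K$. Between
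jumps, (\ref{dev}) holds with $M(t)=A(t)+\cO(\eps)$. Also $u(-s_*)=\cO(\eps)$ and
$u(0)=h_m(x_0)-h(x_0)$.

Define
\[
\Gamma(s)=\prod_{j=1}^m\min\{1,s/s_j\}.
\]
On the $k$-th piece, $d=-e_k^y-\eps Dh\,(e_k^x)'$. Factoring out the powers of $t$ in
$e_k$, and using (\ref{res}) and $\eps(k+1)\le C$, we get
\[
|d(-s)|\le C\eps e^{\kappa k}s^k/B_k\le C\eps e^{\kappa m}\Gamma(s).
\]
Since $\Gamma(s_k)=b_k^k/B_k$, the second bound in (\ref{res}) shows that switching
from $z^{k-1}$ to $z^k$ changes $u$ by at most $C\eps e^{\kappa m}\Gamma(s_k)$.

The propagator of $\eps u'=Mu$ from $-s$ to $0$ has norm at most
$Ce^{-\theta S(s)/\eps}$. To see this, note that $\alpha$ lies between positive
constants on $[0,T)$, and that triangularization gives
$\|e^{LA(-s)}\|\le C(1+L)^\Nf e^{-L\alpha(s)}$. Fix $L$ so large that this is at most
$\frac12e^{-\theta L\alpha(s)}$ for all $s$. On a time interval of length $L\eps$
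containing $-s$, the propagator is $e^{LA(-s)}+\cO(\eps)$, while $S/\eps$ changes by
$L\alpha(s)+o(1)$. Multiplying over such intervals gives the bound.

Variation of constants now yields
\begin{equation}\label{voc}
|u(0)|\le C\eps e^{-\theta S(s_*)/\eps}
+C(m+1)\eps e^{\kappa m}\sup_{0<s\le s_*}e^{-\theta^2S(s)/\eps}\,\Gamma(s),
\end{equation}
where we used $\int_0^{s_*}e^{-(\theta-\theta^2)S(s)/\eps}ds\le C\eps$.

Put $\delta=m\eps$. The number of $j\in\{1,\dots,m\}$ with $b_j\ge r$ is at least
$\min\{m,\nu_1(r)/\eps\}-2$, and it equals $m$ for $r\le r_1$. Integrating it against
$dr/r$ over $(s,R)$, we obtain
\[
\Gamma(s)\le Ce^{\kappa m}e^{-J_1(\delta,s)/\eps}\le Ce^{2\kappa m}e^{-J(\delta,s)/\eps}.
\]
Let $\lambda=1-2\kappa\sup\alpha/\inf\alpha$. For $s\le T$ we have
$S(\lambda s)\le\theta^2S(s)$ and
$J(\delta,\lambda s)\le J(\delta,s)+\delta\log(1/\lambda)$. Therefore
\[
\theta^2S(s)+J(\delta,s)\ge E(\delta)-\cO(\kappa)\delta ,
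\]
which bounds the second term of (\ref{voc}) as required.

For the first term, $\theta S(s_*)\ge(1-\cO(\kappa))S(T)$ and $E(\delta)\le S(T)$.
Choose $\delta_2>0$, independently of $\kappa$, such that $E\le S(T)/2$ on
$[0,\delta_2]$. If $\delta\le\delta_2$, then $\theta S(s_*)\ge E(\delta)$ for small
$\kappa$. If $\delta>\delta_2$, then $\theta S(s_*)\ge E(\delta)-\cO(\kappa)\delta$.
Theorem~\ref{t-main} is proved. \qed

\section{Sharpness of the range and of the exponents}\label{s-sharp}

We now show that none of $\delta_*$, $I$, and $E$ can be increased in
Theorem~\ref{t-main}.

\begin{THEOREM}\label{t-sharp}
{\rm (i)} For the system $x'=1$, $\eps y'=1-xy$, with $x_0=R=1$, we have
$\delta_*=1/4$. There are values $\eps_m$ with $m\eps_m\to\delta_*$ at which
(\ref{zdp}) has no root. If $\eps\to0$ and $m\eps\to\delta\in(0,\delta_*)$, then
\[
\eps\log|\cD_m|\to-I(\delta),\qquad \eps\log|h_m(1)-h(1)|\to-E(\delta).
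\]
Here $K=[x_-,2]$, with $x_->0$ small in terms of $\delta$.

{\rm (ii)} For Euler's system $x'=x^2$, $\eps y'=x-y$, with $x_0=R=1$ and $K=[0,2]$,
we have $\delta_*=E(\delta_*)=1$. The slow manifold
$h(x)=\int_0^\infty xe^{-s}(1+\eps sx)^{-1}ds$ satisfies, for every $\eps>0$,
\[
\inf_{m\ge0}|h_m(1)-h(1)|\ge\tfrac13e^{-1/\eps},\qquad
\lim_{m\to\infty}|h_m(1)-h(1)|=\infty .
\]

{\rm (iii)} Consider any analytic system with $\Nf=1$ for which $R$ is the radius of
convergence of $\bar y$. Suppose that no limit value of $tA(t)$, as $|t|\to R$, lies
in $[0,\delta_0]$. Then $\delta_0<\delta_*$ and, for almost every
$\delta\in(0,\delta_0)$,
\[
\limsup_{m\to\infty,\ \eps=\delta/m}\eps\log|\cD_m|=-I(\delta).
\]
\end{THEOREM}

By (ii), the convergence as $m\to\infty$ described in the introduction of
\cite{ZGKK} can hold in general only in the sense of asymptotic expansions. In (iii),
the hypothesis on limit values holds for some $\delta_0>0$ whenever $A$ is bounded
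away from zero on the disk.

\subsection{A turning point: proof of (i)}

Here $A(t)=-(1+t)$. For $0<\xi\le1/4$, the roots of $tA(t)=\xi$ are $-r_\pm(\xi)$,
where $r_\pm=(1\pm\sqrt{1-4\xi})/2$. Lemma~\ref{l-mu} gives $\mu(r)=1-r=\alpha(r)$.
Hence $\delta_*=1/4$ and, by Fubini's theorem,
$I(\delta)=\int_0^\delta\log(r_+/r_-)\,d\xi$.

The functions $Y_n=(-\eps)^ny^{(n)}$ satisfy $Y_0=y$, $Y_1=xy-1$, and
$Y_{n+1}=xY_n-n\eps Y_{n-1}$. Thus $Y_n=p_ny-\tilde p_n$, where
\[
p_n=\eps^{n/2}\mathrm{He}_n(x/\sqrt\eps),\qquad
p_n\tilde p_{n+1}-p_{n+1}\tilde p_n=n!\,\eps^n ,
\]
and $\mathrm{He}_n$ is the monic Hermite polynomial for the weight $e^{-s^2/2}$. Its
largest zero is $(2+o(1))\sqrt n$ \cite[Chapter~VI]{Sz}. So $p_{m+1}$ vanishes at
$x=1$ for some $\eps_m$ with $m\eps_m\to1/4$. There $\tilde p_{m+1}\ne0$, and
(\ref{zdp}) has no root.

When $p_{m+1}\neq0$, we have $h_m=\tilde p_{m+1}/p_{m+1}$. On its graph,
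$Y_{m+2}=-\eps Y_{m+1}'=-p_{m+1}\cD_m$. Therefore
\begin{equation}\label{herm}
\cD_m=\frac{(m+1)!\,\eps^{m+1}}{p_{m+1}^2},\qquad
h_{m+1}-h_m=\frac{(m+1)!\,\eps^{m+1}}{p_{m+1}p_{m+2}} .
\end{equation}
At $x=1$, the ratios $q_n=p_{n+1}/p_n$ satisfy $q_0=1=r_+(0)$ and
\[
q_n-r_+(n\eps)=\frac{n\eps}{q_{n-1}\,r_+(n\eps)}\bigl(q_{n-1}-r_+(n\eps)\bigr).
\]
Fix $\delta'\in(\delta,1/4)$, and let $n\eps\le\delta'$. By induction,
$q_n\ge r_+(n\eps)\ge1/2$. The fraction is then at most $4\delta'<1$, whence
$q_n=r_+(n\eps)+\cO(\eps)$. By Stirling's formula and $r_+r_-=\xi$, both quantities in
(\ref{herm}) are positive and equal to $\exp(-(I(\delta)+o(1))/\eps)$.

Choose $x_-$ so small that $S(T)>I(\delta')$. This is possible because
$I(\delta')<1/2=\int_0^1\alpha$. Let $m'=\lfloor\delta'/\eps\rfloor$. The increments
between $m$ and $m'$ are positive, so
\[
h-h_m\ge(h_{m+1}-h_m)-|h-h_{m'}|\qquad\text{at }x=1 .
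\]
The last term is negligible by Theorem~\ref{t-main}, since (\ref{EI}) gives
$E(\delta')\ge I(\delta')>I(\delta)$. Thus
$\liminf\eps\log|h_m-h|\ge-I(\delta)\ge-E(\delta)$. Theorem~\ref{t-main} supplies the
matching upper bound. \qed

\subsection{Divergence: proof of (ii)}

Here $\bar x=1/(1-t)$ and $\mu=\alpha=1$, so $\delta_*=1$ and
$E(\delta)=\delta\log(e/\delta)$ for $\delta\le1$. From
$\eps y^{(k+1)}=k!\,x^{k+1}-y^{(k)}$ we find $h_m(1)=\sum_{k\le m}k!\,(-\eps)^k$. With
$n=m+1$, Jensen's inequality gives
\[
|h(1)-h_m(1)|=\eps^n\int_0^\infty\frac{s^ne^{-s}}{1+\eps s}\,ds
\ge\frac{n!\,\eps^n}{1+(n+1)\eps}.
\]
This tends to infinity with $n$. The inequality $k!\,\eps^k\ge e^{-1/\eps}$, used with
$k=n$ and $k=n-1$, gives $n!\,\eps^n\ge\max\{1,n\eps\}e^{-1/\eps}$. The lower bound
follows. \qed

\subsection{One fast variable: proof of (iii)}

We let $\eps$ be complex and use the maximum principle. Choose a bounded convex
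complex neighborhood $\Omega$ of $[0,\delta_0]$ whose closure is omitted by $tA(t)$
for $|t|$ near $R$. In particular $\delta_0<\delta_*$, by Lemma~\ref{l-mu}. By the
argument principle, $tA(t)=\xi$ has exactly one root $t(\xi)$ in $|t|<R$ for each
$\xi\in\Omega$. This root is simple, and it is real for real $\xi$. Thus
$\xi t'(\xi)/t(\xi)>0$ on $[0,\delta_0]$. After shrinking $\Omega$, the modulus
$|t(\xi)|$ increases along every ray from $0$.

Taking $\eps=|\eps|e^{i\varphi}$ amounts to considering a complex system with
parameter $|\eps|$ and with $e^{-i\varphi}A$ in place of $A$. Let $\xi>0$ and
$\xi e^{i\varphi}\in\Omega$. For that system, Lemma~\ref{l-mu} shows that
$r\mu(r)>\xi$ exactly when $r>|t(\xi e^{i\varphi})|$. Its exponent (\ref{IJ}) is
therefore $\int_0^{|\delta|}\log(R/|t(\xi e^{i\varphi})|)\,d\xi$, where
$\delta=m\eps$. By the remark in Section~\ref{ss-def}, Theorem~\ref{t-main}(i)--(ii)
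applies, locally uniformly in $\varphi$. Hence, on any relatively compact subdomain
of $\Omega$ and for large $m$, $\cD_m$ is holomorphic in $\delta$ and
$|\cD_m|\le C^m$.

For fixed $m$ and $\eps\to0$, (\ref{top}) gives
$\eta_{m+1}=-A(0)\bar y_{m+1}+\cO(\eps)$. The variational equation gives
$(m+1)!\,\eps^{m+1}\eta_{m+1}=(A(0)^{m+1}+\cO(\eps))\cD_m$. So
\[
\cD_m=-(m+1)!\,\eps^{m+1}A(0)^{-m}\bar y_{m+1}+\cO(\eps^{m+2}).
\]
The functions $U_m(\delta)=m^{-1}\log|\cD_m/\delta^{m+1}|$ are consequently
subharmonic and locally uniformly bounded above. Their upper limit $V$ satisfies
\[
V(\delta)\le U(\delta):=\int_0^1\log\Bigl|\frac{t(s\delta)}{R\delta}\Bigr|\,ds,\qquad
V(0)=-\log(eR|A(0)|)=U(0).
\]
The inequality is Theorem~\ref{t-main}(ii), and the value $V(0)$ follows from
$\limsup|\bar y_m|^{1/m}=1/R$. The function $U$ is harmonic in $\Omega$.

By the Brelot--Cartan theorem \cite[Section~3.4]{Ra}, the upper semicontinuous
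regularization $V^*$ of such an upper limit is subharmonic, and it equals $V$ outside
a polar set. The maximum principle forces $V^*=U$. A polar set meets the real axis in
a null set, and the claim follows. \qed

\paragraph{Remark.}
The zero-derivative principle can be more accurate than the least term of the
expansion of $h$. Consider the approach to a fold, $x'=-1$, $\eps y'=x-y^2$, with
$\ho=\sqrt x$, $x_0=R=1$, and $K=[1/2,3]$. In the unit disk,
$tA(t)=-2t\sqrt{1-t}$ is positive only for negative $t$. Hence
$\mu=\alpha=2\sqrt{1+r}$, and Theorem~\ref{t-main} gives an error $\cO(e^{-c/\eps})$
for every $c<\frac43(2\sqrt2-1)\approx2.44$. The expansion of $h(1)$ is that of the
logarithmic derivative of the Airy function, and its least term has exponent only
$4/3$.

\paragraph{Remark.}
For $\Nf>1$, the eigenvalues of $A$ alone do not determine the range. Let
$A_0=\mathrm{diag}(-1,-2)$ and
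$N=\bigl(\begin{smallmatrix}1&1\\-1&-1\end{smallmatrix}\bigr)$, and consider $x'=1$,
$\eps y'=[(\Id+xN)A_0(\Id-xN)+\eps N]y$ at $x_0=0$. The eigenvalues of $A(t)$ are
constant, and $R$ is arbitrary. The fundamental matrix is $(\Id+tN)e^{tA_0/\eps}$, so
the Jacobian of $\eps^{m+1}y^{(m+1)}$ is $(A_0+(m+1)\eps N)A_0^m$. It is singular when
$(m+1)\eps=2$.

\section{Smooth systems, differencing, and a stable iteration}\label{s-smooth}

In this section we assume only smoothness, and we work in the attracting case. Fix
$\tau\ge0$, and put $H=\tau\eps$, $z_*=(x_0,\ho(x_0))$, and $A_*=D_yg(z_*,0)$. The
value $\tau=0$ stands for (\ref{zdp}), and we then write $\hat h_m=h_m$. Let
$\nabla u=(u(t+H)-u(t))/H$, or $\nabla u=u'$ if $\tau=0$. Solutions of (\ref{sys})
satisfy
\begin{equation}\label{dsys}
\nabla x=f_\tau(z),\quad \eps\nabla y=g_\tau(z),\qquad
F=(f_\tau,g_\tau)=\int_0^1(f,g)(\phi(z;sH),\eps)\,ds .
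\end{equation}
Here $\phi(\cdot\,;sH)$ is the time-$s\tau$ map of the vector field $(\eps f,g)$. Hence
$F$ is smooth for $z$ in a fixed closed ball about $z_*$ and $0\le\eps\le\eps_0$. Let
$\Lambda_m\ge1$ be the least number such that, on this set,
\begin{equation}\label{Lam}
\|D_z^kF\|\le k!\,\Lambda_m^{k-1}\qquad(2\le k\le m+2).
\end{equation}

\begin{THEOREM}\label{t-smooth}
There are $c,C>0$, independent of $m$ and $\eps$, such that $\hat h_m(x_0)$ exists
whenever $(m+1)\Lambda_m\eps\le c$, and then
\begin{equation}\label{fact}
|\hat h_m(x_0)-h(x_0)|\le(m+1)!\,(C\Lambda_m\eps)^{m+1}.
\end{equation}
If $f,g$ are of Gevrey class $s\ge1$, then $\Lambda_m\le C(m+1)^{s-1}$, and a suitable
$m$ gives an error $\cO(\exp(-c'\eps^{-1/s}))$ with $c'>0$. The power $1/s$ cannot be
increased.
\end{THEOREM}

The root is the fixed point of a contraction, which for $\tau>0$ takes the following
form. Store $m+1$ states $Z_n=(X_n,Y_n)$, $0\le n\le m$. In one sweep, compute
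\[
(\tilde X_n,\tilde Y_n)=\phi(Z_n;H),\qquad
Y_{m+1}=\sum_{n=0}^m(-1)^{m-n}\binom{m+1}nY_n ,
\]
and then replace, simultaneously for $0\le n\le m$,
\begin{equation}\label{sweep}
X_n\leftarrow x_0+\sum_{j<n}(\tilde X_j-X_j),\qquad
Y_n\leftarrow\tilde Y_n-(Y_{n+1}-Y_n).
\end{equation}
A sweep makes $m+1$ calls to the time-stepper, as does one step of the iteration in
\cite{ZGKK}. It requires no Jacobian.

\begin{THEOREM}\label{t-iter}
Let $\tau>0$, and let $q<1$ exceed the spectral radius of $e^{\tau A_*}$. There are
$c,C>0$, independent of $m$ and $\eps$, with the following property. Suppose that
$(m+1)\Lambda_m\eps\le c$, and initialize every $Z_n$ at the same point $(x_0,y)$, with
$|y-\ho(x_0)|\le c/\Lambda_m$. Then, after $i$ sweeps,
$|Y_0-\hat h_m(x_0)|\le Cq^i$.
\end{THEOREM}

For analytic systems $\Lambda_m$ is bounded, so the set of allowed seeds is also
independent of $m$. We prove existence and Theorem~\ref{t-iter} in
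Section~\ref{ss-con}, and the rest of Theorem~\ref{t-smooth} in Section~\ref{ss-acc}.

\subsection{Convergence of the iteration}\label{ss-con}

Let $\omega_k(t)=\prod_{j=0}^{k-1}(t-jH)$. Given $r>0$ with $r\ge4(m+1)H$, we use on
$\cP_{m+1}$ the norm
\[
\Bigl\|\sum_ku_k\omega_k\Bigr\|=\sum_k|u_k|\,\omega_k(r).
\]
Let $\Pi$ denote interpolation in $\cP_m$ at the nodes $0,H,\dots,mH$, or Taylor
truncation if $H=0$. On polynomials it deletes the terms $u_k\omega_k$ with $k>m$.
Define $\Sigma\omega_k=\omega_{k+1}/(k+1)$. Since $\nabla\omega_k=k\omega_{k-1}$, we
have $\nabla\Sigma u=u$, $(\Sigma u)(0)=0$, and
\begin{equation}\label{ops}
\|\nabla u\|\le(2m/r)\|u\|,\qquad\|\Sigma u\|\le r\|u\|\qquad(u\in\cP_m).
\end{equation}
The following lemma is proved in Appendix~\ref{a-new}.

\begin{LEMMA}\label{l-newton}
For matrix and vector polynomials $u,v\in\cP_m$, $\|\Pi(uv)\|\le\|u\|\,\|v\|$. Let
$\Phi$ be smooth on the ball $|z-z_*|\le\rho$, and put
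$Q_n=\sum_{k=1}^n(2\rho)^k\sup\|D^k\Phi\|/k!$.
\begin{enumerate}
\item[(a)] If $z\in\cP_m$ and $\|z-z_*\|\le\rho$, then
$\|\Pi\Phi(z)-\Phi(z(0))\|\le Q_m$.
\item[(b)] If $z\in\cP_{m+1}$, $\|z-z_*\|\le\rho$, and $-r/4\le t\le r/4$, then
$|z(t)-z_*|\le\rho$ and
$|(\Phi\circ z)^{(m+1)}(t)|\le(m+1)!\,(4/r)^{m+1}Q_{m+1}$.
\end{enumerate}
\end{LEMMA}

If $\tau>0$, put $\gamma=\tau$. If $\tau=0$, choose $\gamma>0$ and $q<1$ such that
$\Id+\gamma A_*$ has spectral radius less than $q$. On $\cP_m$, define
\[
\cF(z)=\bigl(x_0+\Pi\Sigma\Pi f_\tau(z),\ \ y+\gamma(\Pi g_\tau(z)-\eps\nabla y)\bigr).
\]
For $\tau>0$ this is the sweep (\ref{sweep}), with $Z_n=z(nH)$.

The matrix $M_*=\Id+\gamma D_yg_\tau(z_*)$, taken at $\eps=0$, equals $e^{\tau A_*}$ or
$\Id+\gamma A_*$. Choose a norm on $\R^\Nf$ and $q_0\in(0,q)$ such that
$\|M_*\|\le q_0$. Use the norm $a|\xi|+|\eta|$ for $v=(\xi,\eta)$. If $a$ is large, the
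map $\mathbf Mv=(0,\eta+\gamma D_zg_\tau(z_*)v)$, again at $\eps=0$, has norm at most
$q_0$. In these norms, (\ref{Lam}) holds with $\Lambda=C\Lambda_m$ in place of
$\Lambda_m$.

Let $\beta>0$ be small, and take
\[
\rho=\beta/\Lambda,\qquad r=\beta^2/\Lambda,\qquad(m+1)\Lambda\eps\le\beta^3 .
\]
Then $4(m+1)H\le r$. For $\|z-z_*\|\le\rho$, Lemma~\ref{l-newton}(a) with $\Phi=DF$
gives
\[
\|\Pi DF(z)-DF(z_*)\|\le2\beta+\sum_{k\ge1}(k+1)(2\beta)^k\le C\beta .
\]
By (\ref{ops}), $\|\eps\nabla\|\le2\beta$ and $\|\Sigma\|\le\beta^2$. Also
$g_\tau(z_*)=\cO(\eps)$, and $DF(z_*)$ is within $\cO(\eps)$ of its value at $\eps=0$.
Hence
\[
\|D\cF(z)-\mathbf M\|\le C\beta,\qquad\|\cF(z_*)-z_*\|\le C(r+\eps)\le C\beta\rho ,
\]
with $C$ independent of $\beta$, $m$, and $\eps$. For small $\beta$, the map $\cF$
therefore sends the ball $\|z-z_*\|\le\rho$ into its interior and contracts by the
factor $q$.

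Let $z=(x,y)$ be its fixed point, and let $\tau>0$. Then $x(0)=x_0$, the first equation
of (\ref{dsys}) holds at $t=nH$ for $n<m$, and the second holds for $n\le m$. So
$y(nH)=\phi^y(z(0);nH)$ for $n\le m+1$. Since $y$ has degree at most $m$, the value
$y(0)$ solves (\ref{fd}). For $\tau=0$, the same reasoning with Taylor coefficients
gives (\ref{zdp}).

A kernel vector of the Jacobian of (\ref{fd}) or (\ref{zdp}) would give a solution $v$
of the variational equation with $\Pi v=D\cF(z)\Pi v\ne0$. This is impossible, so the
root is nondegenerate. The construction persists continuously as $\eps$ decreases, and
the estimate of the next subsection shows that $y(0)\to\ho(x_0)$. Thus
$y(0)=\hat h_m(x_0)$. The seeds in Theorem~\ref{t-iter} are constant polynomials in the
ball, so that theorem follows. \qed

\subsection{Accuracy of the fixed point}\label{ss-acc}

Put $\tilde x=x_0+\Sigma\Pi f_\tau(z)$ and $\tilde z=(\tilde x,y)\in\cP_{m+1}$. Then
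$\Pi\tilde z=z$ and $\|\tilde z-z_*\|\le\rho+Cr\le2\rho$. The residual of $\tilde z$ in
(\ref{dsys}) is an interpolation error:
\[
e=F(\tilde z)-(\nabla\tilde x,\eps\nabla y)=F(\tilde z)-\Pi F(\tilde z).
\]
The remainder formula for interpolation and Lemma~\ref{l-newton}(b), with $2\rho$ in
place of $\rho$, give
\[
|e(t)|\le C(4/r)^{m+1}|\omega_{m+1}(t)|\qquad(|t|\le r/4).
\]
We estimate $u=y-h(\tilde x)$ at $t=0$.

\paragraph{Case 1: $\tau=0$.}
Equation (\ref{dev}) holds with $|d|\le C|e|$ and $M=A_*+\cO(\beta)$. For small $\beta$,
$\|\Id+\gamma M\|\le q$. Gronwall's inequality for $e^{t/(\gamma\eps)}u$ gives, with
$b=(1-q)/\gamma$,
\[
|u(0)|\le Ce^{-br/(4\eps)}+\frac C\eps\int_0^\infty e^{-bs/\eps}(4s/r)^{m+1}ds .
\]

\paragraph{Case 2: $\tau>0$.}
The function $\phi^y(z;H)-h(\phi^x(z;H))$ vanishes on the slow manifold. Within distance
$C\beta$ of $z_*$, its $y$-derivative is $M_*+\cO(\beta)$. Hence, for small $\beta$,
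$|u(t+H)|\le q|u(t)|+C|e(t)|$ for $-r/4\le t\le-H$. Iterating, we get
\[
|u(0)|\le Cq^{r/(4H)}+C(4H/r)^{m+1}\sum_{n\ge1}q^{n-1}n(n+1)\cdots(n+m).
\]
The sum equals $(m+1)!\,(1-q)^{-m-2}$.

\medskip
In both cases, $e^{-X}\le(m+1)!\,X^{-m-1}$ leads to
$|u(0)|\le(m+1)!\,(C\eps/r)^{m+1}$. This is (\ref{fact}).

A function is of Gevrey class $s$ if its $k$-th derivatives are locally bounded by
$C^{k+1}k!^s$. The flow of a vector field in this class belongs to the same class
\cite{Ko}, and so does $F$. Since $k!\le k^{k-1}$, we obtain
$\Lambda_m\le C(m+1)^{s-1}$. The error is then at most $(C(m+1)^s\eps)^{m+1}$, and we
take $m+1=\lfloor c''\eps^{-1/s}\rfloor$ with $c''$ small.

For optimality, consider $x'=-1$, $\eps y'=\psi(x)-y$, with $x_0=0$ and $K=[-1,1]$,
where $\psi=0$ for $x\le0$. Then $\hat h_m(0)=0$ for all $m$ and $\tau$. For $s>1$, take
$\psi(x)=\exp(-x^{-1/(s-1)})$ for $x>0$, which is of class $s$. The slow manifold
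$h(x)=\int_0^\infty e^{-\sigma}\psi(x+\eps\sigma)\,d\sigma$ satisfies
$h(0)\ge\exp(-2\eps^{-1/s})$, as one sees by restricting to $\sigma\ge\eps^{-1/s}$. For
$s=1$, take $\psi=0$ and $h=\eps e^{(x-1)/\eps}$, which satisfies (\ref{inv}).
Theorem~\ref{t-smooth} is proved. \qed

\section{Conclusions and Discussion}

For analytic systems, the zero-derivative principle remains valid up to orders
proportional to $1/\eps$, and it is then exponentially accurate. Theorem~\ref{t-main}
gives the range and the exponents, and Theorem~\ref{t-sharp} shows that they are
attained. The stability restrictions found in \cite{ZGKK} come from the particular
iteration used there. By Theorem~\ref{t-iter}, the same forward difference root can be
computed without them, with the same number of time-stepper calls per sweep.

Some questions remain open. The bounds of Theorem~\ref{t-main} are optimal for the class
of analytic systems, but we do not claim that they are exact for each system. In
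Euler's example, for instance, the root exists beyond $\delta_*$. For forward
differences we have found the optimal power of $\eps$ in the exponent, but not the
optimal constant. Finally, we have assumed exact arithmetic and an exact flow, and the
sweep (\ref{sweep}) uses the explicit splitting into slow and fast variables. We have
not analyzed it for the general observables of \cite{GKKZ,ZVGKK}.

\appendix

\section{Proofs of Lemmas \ref{l-mu}, \ref{l-minor}, and \ref{l-stab}}\label{a-an}

\paragraph{Proof of Lemma~\ref{l-mu}.}
We use the Gohberg--Krein theorem \cite[Chapters~1 and~6]{BS}. If a block Toeplitz
operator with continuous symbol is invertible, then the determinant of its symbol has no
zero on the unit circle and has winding number zero. For scalar symbols the converse
holds.

The operator $\cT(r,\sigma)$ is norm-continuous in $(r,\sigma)$, so $\mu$ is lower
semicontinuous. The inverse of $\cT(r,0)$ is $P_0A(rt)^{-1}$, and multiplication by $1/t$
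is an isometry. A Neumann series gives the lower bound. For
$\sigma>\max_{|t|=r}\|A(t)\|$, the winding number of $\det(A(rt)-\sigma/t)$ is $-\Nf$,
which gives the upper bound.

Let $\lambda_0$ be the least modulus of an eigenvalue of $A(0)$. At $r=0$ the Neumann
series converges for $\sigma<\lambda_0$. For $\sigma$ slightly above $\lambda_0$, the
winding number is negative at $r=0$, and hence for small $r$. So $\mu(0)=\lambda_0$, and
$\mu$ is continuous at $0$.

If $\Nf=1$, the winding number is zero at $\sigma=0$, and it stays zero until the symbol
first vanishes on the circle. This proves the last assertion. \qed

\paragraph{Proof of Lemma~\ref{l-minor}.}
Since $\mu$ is positive and lower semicontinuous, there is an increasing sequence of
minorants $\mu_1$ of the stated form, with $R_1\to R$, that converges pointwise to $\mu$.
Along it, $\nu_1$ increases to $\nu$, so eventually $\nu_1(0)>\delta_1$. Consider the two
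losses
\[
I(\delta)-I_1(\delta)\qquad\text{and}\qquad
\int_0^R\bigl(\min\{\delta,\nu\}-\min\{\delta,\nu_1\}\bigr)\frac{dr}r ,
\]
the second of which dominates $J-J_1$. Both are nondecreasing in $\delta$ and
nonincreasing along the sequence.

For a fixed member and $\delta\to0$, the first loss is
$\delta\log\frac{R\mu(0)}{R_1\mu_1(0)}+o(\delta)$, by (\ref{small}) and its analogue for
$\mu_1$. The second is at most $\delta\log(R/R_1)$ for small $\delta$. So some member,
and hence every later one, has both losses at most $\kappa\delta$ on an interval
$[0,\delta_3]$ with $\delta_3>0$.

At $\delta=\delta_1$ both losses tend to zero along the sequence, by dominated
convergence. Here the second integrand vanishes near $r=0$ once $\nu_1(0)>\delta_1$. We
take a late member for which both losses at $\delta_1$ are below $\kappa\delta_3$. \qed

\paragraph{Proof of Lemma~\ref{l-stab}.}
The upper bounds follow from (\ref{poly}) and admissibility. Since
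$\|\cJ_W-\cJ_{\bar W}\|\le C\beta$, it suffices to prove the lower bound for $W=\bar W$.

\emph{Step 1: the fast block.} We show that
\begin{equation}\label{fast}
\|\eta\|_r\le C\|P_m(A\eta-\eps\eta')\|_r\qquad(\eta\in\cP_m).
\end{equation}
Rescale $t$ so that the radius is one. Put $A_r(t)=A(rt)$, $\hbar=\eps/r$, and
$\mathsf K=t\,d/dt$. The operator becomes $Q=P_m(A_r-t^{-1}\hbar\mathsf K)$, and
$(m+1)\hbar\le\mu_1(r)$. The operators $\cT(r,\sigma)$ with $0\le r\le R_1$ and
$0\le\sigma\le\mu_1(r)$ form a compact family of invertible operators. Applying their
inverses after multiplication by $t^{-m}$, we get
\begin{equation}\label{frozen}
\|u\|\le C\|P_m(A_r-\sigma/t)u\|\qquad(u\in\cP_m,\ 0\le\sigma\le m\hbar),
\end{equation}
where $P_m$ now acts on Laurent series.

Let $\chi(s)=\cos(\pi s/2)$ on $[-1,1]$ and $\chi=0$ elsewhere. For $L\ge1$ and integers
$j$, let $\chi_j$ be the operator that multiplies $u_k$ by $\chi(k/L-j)$. Then
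\[
\sum_j\|\chi_ju\|^2=\|u\|^2,\qquad
\sum_j\|[t^n,\chi_j]u\|^2\le(\pi n/L)^2\|u\|^2 .
\]
The second bound holds because at most four values of $j$ contribute to each
coefficient. Since $\sum_nn\|[A]_n\|R_1^n<\infty$, it implies
$\sum_j\|[A_r,\chi_j]u\|^2\le CL^{-2}\|u\|^2$.

For each $j$ with $\chi_j\eta\ne0$, pick $k_j\in\{0,\dots,m\}$ with $|k_j-jL|<L$, and put
$\sigma_j=\hbar k_j$. We have
\begin{align*}
P_m(A_r-\sigma_j/t)\chi_j\eta={}&\chi_jQ\eta+P_m[A_r,\chi_j]\eta\\
&-[t^{-1},\chi_j]\hbar\mathsf K\eta+t^{-1}(\hbar\mathsf K-\sigma_j)\chi_j\eta .
\end{align*}
Here $\|\hbar\mathsf K\eta\|\le C\|\eta\|$, and the last term has norm at most
$2L\hbar\|\chi_j\eta\|$. Applying (\ref{frozen}) to each $\chi_j\eta$ and summing
squares gives
\[
\|\eta\|\le C\|Q\eta\|+C(L^{-1}+L\hbar)\|\eta\| ,
\]
with $C$ independent of $L$. Fix $L\ge4C$. Then (\ref{fast}) follows if
$\hbar\le L^{-2}$.

If $\hbar>L^{-2}$, then $r<L^2\eps$, and both $m$ and $\hbar$ are bounded. On $\cP_m$, the
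operator $A(0)-\hbar\,d/dt$ then has the uniformly bounded inverse
$\sum_{n\le m}\hbar^nA(0)^{-n-1}(d/dt)^n$. It differs from $Q$ by $\cO(\eps)$, so
(\ref{fast}) holds in this case too.

\emph{Step 2: coupling to the slow block.} Let $P_m\cJ_{\bar W}(\xi,\eta)=(p,q)$, and
write $f_x,f_y,g_x$ for the Jacobian blocks along $\bar z$. By (\ref{fast}),
\begin{equation}\label{eta}
\|\eta\|_r\le C(\|q\|_r+\|\xi\|_r).
\end{equation}
Modulo $t^{m+1}$ we have $\eta\equiv A^{-1}(q+\eps\eta'-g_x\xi)$. With
$G=f_x-f_yA^{-1}g_x$, it follows that
\[
\xi-\int G\xi\equiv u:=p+\int f_yA^{-1}q+\eps\int f_yA^{-1}\eta'\pmod{t^{m+1}}.
\]
Integration by parts in the last term gives
$\|u\|_r\le C(\|p\|_r+\|q\|_r+\eps\|\eta\|_r)$. Let $\Psi'=G\Psi$ and $\Psi(0)=\Id$. The
inverse of $\xi\mapsto\xi-\int G\xi$ is $u\mapsto u+\Psi\int\Psi^{-1}Gu$, and it
preserves divisibility by $t^{m+1}$. Hence $\xi=P_m(u+\Psi\int\Psi^{-1}Gu)$, and
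\[
\|\xi\|_r\le C(\|p\|_r+\|q\|_r+\eps\|\eta\|_r).
\]
Together with (\ref{eta}), this proves the lower bound for small $\eps$. \qed

\section{Proof of Lemma \ref{l-newton}}\label{a-new}

The product formula for falling factorials,
\[
\omega_j\omega_k=\sum_i\binom ji\binom ki\,i!\,H^i\,\omega_{j+k-i},
\]
has nonnegative coefficients, and $\omega_l(r)>0$ for $l\le2m$. Evaluating it at $t=r$
shows that $\|\Pi(\omega_j\omega_k)\|\le\omega_j(r)\omega_k(r)$ for $j,k\le m$. Expanding
in this basis, we obtain the product inequality. More generally,
$\|\Pi\,B(u^1,\dots,u^k)\|\le\|B\|\prod_i\|u^i\|$ for every multilinear map $B$ and
$u^i\in\cP_m$.

For (a), let $Z_n=z(nH)$. Since $0\le\omega_k(nH)\le\omega_k(r)$ for $n,k\le m$, we have
$|Z_n-z_*|\le\rho$ and $\|z-Z_n\|\le2\rho$. We use the Newton form of Kergin
interpolation \cite{Mi}. Let $B_k$ be the integral of
$D^k\Phi(\sum_{i=0}^k\lambda_iZ_i)$ over the simplex $\lambda_i\ge0$, $\sum\lambda_i=1$,
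with volume $1/k!$. Then the polynomial
\[
Z\mapsto\Phi(Z_0)+\sum_{k=1}^mB_k(Z-Z_0,\dots,Z-Z_{k-1})
\]
agrees with $\Phi$ at $Z_0,\dots,Z_m$. For $H=0$ it is the Taylor polynomial at $Z_0$. In
either case,
\[
\Pi\Phi(z)-\Phi(Z_0)=\sum_{k=1}^m\Pi\,B_k(z-Z_0,\dots,z-Z_{k-1}).
\]
Since $\|B_k\|\le\sup\|D^k\Phi\|/k!$, this proves (a).

For (b), let $|t|\le r/4$. The coefficients of $\omega_k(t+s)$, as a polynomial in $s$,
are dominated by those of $\prod_{j<k}(s+r/4+jH)$. At $s=r/4$ this product is at most
$\omega_k(r)$ for $k\le m+1$, because $4mH\le r$. Hence
\[
|z(t)-z_*|+\sum_{k\ge1}\frac{|z^{(k)}(t)|}{k!}\Bigl(\frac r4\Bigr)^k\le\rho .
\]
Now apply (a) to $s\mapsto z(t+s)$, with $(H,m,r)$ replaced by $(0,m+1,r/4)$, and read off
the coefficient of $s^{m+1}$. \qed

\end{document}
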